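# Width and shift of multi-channel Fano-Feshbach resonances at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the relation between the width and the shift of magnetic Fano-Feshbach resonances from the coupled-channel Hamiltonian of two alkali atoms. Naidon and Pricoupenko [Phys. Rev. A 100, 042710 (2019)] obtained such a relation for two weakly coupled channels, in the s wave at threshold, and left the multi-channel case open. We construct bare molecular states for which it extends to any number of closed channels, any coupling strength, any partial wave, finite collision energies and overlapping resonances. The closed-channel scattering length is then the singlet scattering length. The relation has a remainder, which we obtain exactly and bound explicitly. It is of second order in the time that the atoms take to cross the exchange region. For the broad resonance of lithium-6, we estimate it to be below one thousandth of the shift.

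## 1 Introduction

A magnetic Fano-Feshbach resonance appears when a molecular level is tuned near the threshold of two colliding atoms [1]. The coupling to the continuum gives this level a width $\Gamma$ and displaces it by a shift $\Delta$. Effective few-body and many-body models that contain the molecular state explicitly need both quantities.

For many years, the ratio $\Delta/\Gamma$ was taken to depend only on the open channel [1–4]. Naidon and Pricoupenko [5] showed that this is incorrect. In the limit of small wave number $k$, they found

$$\Delta=\frac{\Gamma}{2k}\,\frac{1}{a_{\rm bg}-a_{\rm c}},\tag{1}$$

where $a_{\rm bg}$ is the background scattering length and $a_{\rm c}$ is a closed-channel scattering length. Their derivation assumes two channels, a weak and smooth adiabatic coupling, and an isolated, weakly bound level. It drops rapidly oscillating terms without an error estimate. They found numerical support for Eq. (1) in lithium-6, but noted that a multi-channel theory requires a reliable definition of the bare molecular state. Later, Naidon [6] showed that a general two-channel model needs an additional length $a_{\rm c}'$, and that two-body observables in the quantum-defect regime fix neither $a_{\rm c}$ nor $a_{\rm c}'$.

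This article treats the multi-channel problem for alkali atoms. Section 2 introduces the model and defines its bare molecular states. Section 3 defines the width and shift without the isolated resonance approximation. Section 4 derives their relation. Section 5 specialises it to van der Waals interactions and compares it with earlier work, and section 6 applies it to lithium-6.

Our main result is the identity

$$\Delta=\frac{\Gamma}{2}\cot(\eta_{\rm s}-\eta_{\rm bg})+\sigma,\tag{2}$$

where $\eta_{\rm s}$ is the phase shift of the singlet potential and $\eta_{\rm bg}$ is the background phase shift. The remainder $\sigma$ is given exactly by Eq. (25) and bounded by Eq. (27). At threshold, the first term of Eq. (2) becomes Eq. (1), with $a_{\rm c}$ equal to the singlet scattering length.

## 2 The multi-channel model

### 2.1 Coupled equations

We use units in which $\hbar=2\mu=1$, where $\mu$ is the reduced mass. In a partial wave $\ell$, the radial wave function $\Psi(R)$ has $N$ spin components. Neglecting the dipolar and second-order spin-orbit interactions, the Hamiltonian is [1]

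$$H=h_{\rm s}P_{\rm s}+h_{\rm t}P_{\rm t}+\mathcal E,\qquad h_\alpha=-\frac{d^2}{dR^2}+\frac{\ell(\ell+1)}{R^2}+V_\alpha(R).\tag{3}$$

Here $P_{\rm s}$ and $P_{\rm t}=1-P_{\rm s}$ project on the electronic singlet and triplet states. The real symmetric matrix $\mathcal E$ contains the hyperfine and Zeeman energies at a given magnetic field $B$. We make four assumptions.

1. Wave functions vanish at a radius $R_0>0$, which may lie arbitrarily deep in the repulsive core. We call such functions *regular*. For $R\ge R_0$, the potentials are bounded and decay faster than $R^{-3}$.
2. The exchange energy $J=V_{\rm t}-V_{\rm s}$ vanishes beyond a radius $R_{\rm free}$, as does the coupling in Ref. [5]. We call $[R_0,R_{\rm free}]$ the *exchange region*. The strength and shape of $J$ are arbitrary.
3. There is one open channel $|{\rm o}\rangle$, with $\mathcal E|{\rm o}\rangle=0$. The other eigenvalues of $\mathcal E$ exceed the collision energy $E=k^2$.
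4. The phase shifts $\eta_{\rm s}$ and $\eta_{\rm t}$ of $h_{\rm s}$ and $h_{\rm t}$ at energy $E$ differ modulo $\pi$.

The spin states orthogonal to $|{\rm o}\rangle$ form the *closed sector*.

### 2.2 Bare molecular states

Let $\sin^2\theta=\langle{\rm o}|P_{\rm s}|{\rm o}\rangle$ be the singlet fraction of the open channel. We take $0<\theta<\pi/2$, since otherwise the open channel is uncoupled. With the unit vectors $|{\rm s}\rangle=P_{\rm s}|{\rm o}\rangle/\sin\theta$ and $|{\rm t}\rangle=P_{\rm t}|{\rm o}\rangle/\cos\theta$, we write

$$|{\rm o}\rangle=\sin\theta\,|{\rm s}\rangle+\cos\theta\,|{\rm t}\rangle,\qquad |{\rm d}\rangle\equiv\cos\theta\,|{\rm s}\rangle-\sin\theta\,|{\rm t}\rangle.\tag{4}$$

The *doorway state* $|{\rm d}\rangle$ is the only direction of the closed sector that is directly coupled to the open channel. The projector $\Pi=1-|{\rm s}\rangle\langle{\rm s}|-|{\rm t}\rangle\langle{\rm t}|$ on the remaining $N-2$ directions commutes with $P_{\rm s}$.

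We define the bare closed-channel Hamiltonian by giving the doorway state the singlet potential:

$$H_{\rm c}=h_{\rm s}|{\rm d}\rangle\langle{\rm d}|+(h_{\rm s}P_{\rm s}+h_{\rm t}P_{\rm t})\Pi+\mathcal E.\tag{5}$$

It acts on the closed sector and retains all hyperfine and Zeeman couplings. Its real orthonormal bound states $\Phi_m$, with energies $E_m$, are our bare molecular states. The full Hamiltonian is

$$H=h_{\rm t}|{\rm o}\rangle\langle{\rm o}|+H_{\rm c}+W,\qquad W=J\,\big(|{\rm d}\rangle\langle{\rm d}|-|{\rm s}\rangle\langle{\rm s}|\big).\tag{6}$$

The uncoupled part is obtained by applying to the potential matrix the plane rotation that takes $|{\rm t}\rangle$ to $|{\rm o}\rangle$, known in linear algebra as the direct rotation [7].

Note that $H_{\rm c}$ is not the closed-channel block of $H$. That block gives the doorway state the potential $V_{\rm s}\cos^2\theta+V_{\rm t}\sin^2\theta$, whose levels bear no simple relation to $\eta_{\rm s}$ or $\eta_{\rm t}$ when the potentials are deep.

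## 3 Shift and width of the resonances

We select $M$ bare states $\Phi_1,\dots,\Phi_M$ and apply Feshbach's projection method [8]. Usually $M=1$, but several states can be selected when resonances overlap. Any bare level lying exactly at $E$ must be selected. The other levels remain in the background, to all orders in $W$.

Let $H_{\rm bg}$ be the projection of $H$ on the orthogonal complement of the selected states, and let $G_{\rm bg}^+=(E+i0^+-H_{\rm bg})^{-1}$ on that space. The real scattering state $\Psi_{\rm bg}$ of $H_{\rm bg}$ is normalised so that its open-channel component tends to $k^{-1/2}\sin(kR-\ell\pi/2+\eta_{\rm bg})$. The width and shift matrices are

$$\frac{\Gamma_{mn}}2=g_mg_n,\qquad g_m=\langle\Phi_m|W|\Psi_{\rm bg}\rangle,\tag{7}$$

$$\Delta_{mn}=\langle\Phi_m|W+W\,{\rm Re}(G_{\rm bg}^+)\,W|\Phi_n\rangle.\tag{8}$$

We also introduce the dressed states $X_n=\Phi_n+{\rm Re}(G^+_{\rm bg})W\Phi_n$. By construction,

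$$(H-E)\Psi_{\rm bg}=\sum_m g_m\Phi_m,\qquad\langle\Phi_m|\Psi_{\rm bg}\rangle=0,\tag{9}$$

$$(H-E)X_n=(E_n-E)\Phi_n+\sum_m\Delta_{mn}\Phi_m,\qquad\langle\Phi_m|X_n\rangle=\delta_{mn}.\tag{10}$$

The standing-wave boundary condition of ${\rm Re}(G^+_{\rm bg})$ makes the open-channel component of $X_n$ tend to $-g_nk^{-1/2}\cos(kR-\ell\pi/2+\eta_{\rm bg})$.

The physical scattering state is the combination of $\Psi_{\rm bg}$ and the $X_n$ in which the right-hand sides cancel. Its phase shift $\eta$ is therefore given by

$$\tan(\eta-\eta_{\rm bg})=g^{T}(E_{\rm b}+\Delta-E)^{-1}g,\qquad E_{\rm b}={\rm diag}(E_1,\dots,E_M).\tag{11}$$

For $M=1$, this is the Breit-Wigner law $-\frac{\Gamma}{2}/(E-E_1-\Delta)$. It is exact here, with parameters that depend on $E$ and $B$.

## 4 General relation between width and shift

The idea is to study solutions whose open-channel component has the singlet phase shift. For these solutions, the open channel can be eliminated in such a way that the large potential $J$ no longer appears as a perturbation.

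### 4.1 The exchange kernel

Let $u_{\rm s}$ and $u_{\rm t}$ be the regular solutions of $(h_\alpha-E)u_\alpha=0$. Beyond $R_{\rm free}$ they solve the same equation, and by assumption 4 they are linearly independent there.

For a given radial function $w$, consider regular solutions of

$$(h_{\rm s}-E)y_{\rm s}=w,\qquad(h_{\rm t}-E)y_{\rm t}=w.\tag{12}$$

Each $y_\alpha$ is defined up to a multiple of $u_\alpha$. Beyond $R_{\rm free}$, the difference $y_{\rm s}-y_{\rm t}$ solves the homogeneous equation, so it is a combination of $u_{\rm s}$ and $u_{\rm t}$. There is thus a unique choice for which $y_{\rm s}=y_{\rm t}$ beyond $R_{\rm free}$. With this choice, we define

$$\mathcal Cw=y_{\rm s}-y_{\rm t}.\tag{13}$$

Appendix 1 gives the kernel of $\mathcal C$ in closed form. It is real and symmetric, vanishes outside the exchange region, and involves only single-channel solutions. Its operator norm

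$$\tau=\|\mathcal C\|\tag{14}$$

has the dimension of a time.

### 4.2 Elimination of the open channel

Consider a regular solution of

$$(H-E)\Psi=F,\qquad F=\sum_mf_m\Phi_m,\tag{15}$$

whose closed-sector part $\Psi_{\rm c}$ decays at large distance. The vector $\mathcal E\Psi-F=\mathcal E\Psi_{\rm c}-F$ lies in the closed sector. We denote its doorway component by

$$w(R)=\langle{\rm d}|\mathcal E\Psi_{\rm c}(R)-F(R)\rangle.\tag{16}$$

By Eq. (4), its components on $|{\rm s}\rangle$ and $|{\rm t}\rangle$ are $w\cos\theta$ and $-w\sin\theta$. The corresponding components of $\Psi$ therefore satisfy $(h_{\rm s}-E)\psi_{\rm s}=-w\cos\theta$ and $(h_{\rm t}-E)\psi_{\rm t}=w\sin\theta$. Hence, for some constants $c_{\rm s}$ and $c_{\rm t}$,

$$\psi_{\rm s}=c_{\rm s}u_{\rm s}-y_{\rm s}\cos\theta,\qquad\psi_{\rm t}=c_{\rm t}u_{\rm t}+y_{\rm t}\sin\theta.$$

Rotating back to $|{\rm o}\rangle$ and $|{\rm d}\rangle$ gives

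$$\psi_{\rm o}=c_{\rm s}\sin\theta\,u_{\rm s}+c_{\rm t}\cos\theta\,u_{\rm t}-\sin\theta\cos\theta\,\mathcal Cw,\tag{17}$$

$$\psi_{\rm d}=c_{\rm s}\cos\theta\,u_{\rm s}-c_{\rm t}\sin\theta\,u_{\rm t}-y_{\rm s}+\xi,\qquad\xi\equiv\sin^2\theta\,\mathcal Cw.\tag{18}$$

We now require $\psi_{\rm o}$ to be a multiple of $u_{\rm s}$ beyond $R_{\rm free}$. By Eq. (17), this means $c_{\rm t}=0$. Equation (18) then gives $(h_{\rm s}-E)(\psi_{\rm d}-\xi)=-w$.

On the components selected by $\Pi$, the operators $H-\mathcal E$ and $H_{\rm c}-\mathcal E$ coincide. The closed-sector function $\Psi'=\Psi_{\rm c}-\xi|{\rm d}\rangle$ therefore satisfies $(H_{\rm c}-\mathcal E-E)\Psi'=F-\mathcal E\Psi_{\rm c}$, that is,

$$(H_{\rm c}-E)\Psi'=F-\xi\,\mathcal E|{\rm d}\rangle.\tag{19}$$

The whole effect of the open channel is contained in the last term.

To solve Eq. (19), we introduce the radial functions

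$$\phi_m=\langle{\rm d}|\Phi_m(R)\rangle,\qquad e_m=\langle{\rm d}|\mathcal E|\Phi_m(R)\rangle,\qquad S_m=e_m+(E-E_m)\phi_m,\tag{20}$$

and write $(\cdot|\cdot)$ for the radial scalar product. Let $b_m=\langle\Phi_m|\Psi\rangle$, so that $\langle\Phi_m|\Psi'\rangle=b_m-(\phi_m|\xi)$. Projecting Eq. (19) on $\Phi_m$ gives

$$f_m=(E_m-E)b_m+(S_m|\xi).\tag{21}$$

Projecting it on the complement of the selected states gives

$$\Psi'=\sum_m\big[b_m-(\phi_m|\xi)\big]\Phi_m+G_{\rm c}^{\rm nr}\,\mathcal E|{\rm d}\rangle\,\xi,\tag{22}$$

where $G_{\rm c}^{\rm nr}$ is the resolvent $(E-H_{\rm c})^{-1}$ with the selected levels removed.

Inserting $\Psi_{\rm c}=\Psi'+\xi|{\rm d}\rangle$ and Eqs. (21)–(22) into Eq. (16), we find $w=\sum_mb_mS_m+\Omega\xi$, with the symmetric radial operator

$$\Omega=\langle{\rm d}|\mathcal E+\mathcal EG_{\rm c}^{\rm nr}\mathcal E|{\rm d}\rangle-\sum_m\Big[\,|e_m)(\phi_m|+|\phi_m)(S_m|\,\Big].\tag{23}$$

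The definition of $\xi$ thus becomes a closed equation in the exchange region:

$$(1-\sin^2\theta\,\mathcal C\Omega)\,\xi=\sin^2\theta\sum_mb_m\,\mathcal CS_m.\tag{24}$$

### 4.3 The relation and its remainder

Suppose that the operator on the left of Eq. (24) is invertible. A sufficient condition is given below. Appendix 2 shows that the quantities of section 3 are then well defined and that $\eta_{\rm bg}\ne\eta_{\rm s}$ modulo $\pi$. We can therefore form

$$Y_n=X_n-g_n\cot(\eta_{\rm s}-\eta_{\rm bg})\,\Psi_{\rm bg}.$$

Its open-channel component tends to

$$-\frac{g_n}{\sin(\eta_{\rm s}-\eta_{\rm bg})}\,k^{-1/2}\sin(kR-\ell\pi/2+\eta_{\rm s}).$$

Hence $Y_n$ is a solution of Eq. (15) with $c_{\rm t}=0$. By Eqs. (9)–(10), it has $b_m=\delta_{mn}$ and

$$f_m=(E_m-E)\delta_{mn}+\Delta_{mn}-g_mg_n\cot(\eta_{\rm s}-\eta_{\rm bg}).$$

Comparing with Eq. (21), and taking $\xi$ from Eq. (24), we obtain

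$$\boxed{\begin{aligned}\Delta_{mn}&=\frac{\Gamma_{mn}}2\cot(\eta_{\rm s}-\eta_{\rm bg})+\sigma_{mn},\\ \sigma_{mn}&=\sin^2\theta\,\big(S_m\big|(1-\sin^2\theta\,\mathcal C\Omega)^{-1}\mathcal C\big|S_n\big).\end{aligned}}\tag{25}$$

This is our main result. It involves no approximation within the model of section 2.

To bound the remainder, we use three further quantities:

- $\varepsilon$, the largest of the norms of the spin vectors $\mathcal E|{\rm d}\rangle$ and $(\mathcal E+E-E_m)|{\rm d}\rangle$. This is a hyperfine or Zeeman energy.
- $p_m\le1$, the probability of finding the bare molecule $\Phi_m$ in the exchange region.
- $\tau_{\rm c}$, the norm of $G^{\rm nr}_{\rm c}$ restricted on both sides to the exchange region. It is at most the inverse distance from $E$ to the unselected spectrum of $H_{\rm c}$.

Because $\mathcal C$ vanishes outside the exchange region, all norms in Eq. (25) can be taken over that region. There, the Cauchy-Schwarz inequality gives $\|\phi_m\|\le\sqrt{p_m}$ and $\|e_m\|,\|S_m\|\le\varepsilon\sqrt{p_m}$. It follows from Eq. (23) that

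$$\|\sin^2\theta\,\mathcal C\Omega\|\le q\equiv\varepsilon\tau\sin^2\theta\,\Big(1+\varepsilon\tau_{\rm c}+2\sum_mp_m\Big).\tag{26}$$

If $q<1$, the inverse in Eq. (25) exists as a geometric series, and

$$\boxed{|\sigma_{mn}|\le\frac{\varepsilon^2\tau\sqrt{p_mp_n}\,\sin^2\theta}{1-q}.}\tag{27}$$

The first term of the series is $\sin^2\theta\,(S_m|\mathcal C|S_n)$. It differs from $\sigma_{mn}$ by at most $q$ times the bound (27). This term does not vanish identically (Appendix 1), so the remainder cannot be removed in general.

### 4.4 Phase shift at the bare resonance

According to Eq. (25), the matrix $\Delta-\sigma$ is proportional to $gg^T$. Applying the formula for the inverse of a rank-one perturbation to Eq. (11) gives

$$\cot(\eta-\eta_{\rm bg})=\cot(\eta_{\rm s}-\eta_{\rm bg})+\frac1{g^T(E_{\rm b}+\sigma-E)^{-1}g}.\tag{28}$$

The last term vanishes when $E$ is an eigenvalue of $E_{\rm b}+\sigma$ with an eigenvector not orthogonal to $g$. These eigenvalues lie within $\|\sigma\|$ of the bare energies.

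Thus, up to the displacement $\sigma$, *the multi-channel phase shift equals the singlet phase shift whenever a bare level of non-zero width crosses the collision energy*. This holds however large the shift of the resonance is, and even if the level is mostly of triplet character.

The derivation never uses which of the two potentials is the singlet one. Exchanging the labels gives a second family of bare states, for which all the results hold with $\eta_{\rm t}$ in place of $\eta_{\rm s}$ and $\cos\theta$ in place of $\sin\theta$.

## 5 Case of van der Waals interactions

### 5.1 Threshold limit

We now take $\ell=0$, $M=1$ and $k\to0$, with finite scattering lengths and $a_{\rm s}\neq a_{\rm t}$. The operators $\mathcal C$ and $\Omega$ have finite limits. With the reduced width $\gamma=\lim\Gamma/2k$, Eqs. (11) and (25) become

$$a=a_{\rm bg}-\frac{\gamma}{E_m+\Delta},\qquad\boxed{\Delta=\frac{\gamma}{a_{\rm bg}-a_{\rm s}}+\sigma.}\tag{29}$$

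This is Eq. (1) with $a_{\rm c}=a_{\rm s}$, completed by its remainder.

The width and shift can also be written separately. We normalise $u_{\rm s}\to R-a_{\rm s}$ and compare the asymptotic form of $Y_m$ with Eq. (17). This gives

$$\gamma=\rho\,(a_{\rm bg}-a_{\rm s})^2,\qquad\Delta=\rho\,(a_{\rm bg}-a_{\rm s})+\sigma,\qquad\rho=\mathcal N^2\tan^2\theta.\tag{30}$$

Here $\mathcal N=c_{\rm s}\cos\theta$ is the coefficient of $u_{\rm s}$ in the doorway component (18) of $Y_m$. To lowest order in $\varepsilon\tau$, it is the short-range amplitude of the bare state, $\phi_m\approx\mathcal Nu_{\rm s}$.

### 5.2 Size of the remainder

The bound (27) is rigorous. In this subsection we evaluate it with semi-classical estimates, for potentials with a tail $-C_6/R^6$. We use the length $R_{\rm vdW}=C_6^{1/4}/2$, the energy $E_{\rm vdW}=R_{\rm vdW}^{-2}$ and the mean scattering length $\bar a\approx0.956\,R_{\rm vdW}$ [9].

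Let $K(R)$ be the smaller of the singlet and triplet local wave numbers. The time needed to cross the exchange region is

$$T=\int^{R_{\rm free}}\frac{dR}{2K(R)}\approx\frac{1}{32E_{\rm vdW}}\left(\frac{R_{\rm free}}{R_{\rm vdW}}\right)^4.\tag{31}$$

With semi-classical normalisation, the functions in the kernel (A2) have amplitudes of at most $K^{-1/2}$. Their Wronskian has modulus $|\sin(\varphi_{\rm s}-\varphi_{\rm t})|$, where $\cot\varphi_\alpha=a_\alpha/\bar a-1$. Bounding the four terms of the kernel separately gives

$$\tau\lesssim\frac{8T}{|\sin(\varphi_{\rm s}-\varphi_{\rm t})|}.\tag{32}$$

This estimate does not grow with the strength of $J$.

The probability $p_m$ is the fraction of a vibrational period spent in the exchange region. For a level spacing $\nu$, it is about $T\nu/\pi$. For generic scattering lengths, Eq. (27) therefore gives

$$\sigma=O\big(\nu\sin^2\theta\;(\varepsilon T)^2\big).\tag{33}$$

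By Eq. (30), $\nu\sin^2\theta$ is the typical size of the shift for a level with an appreciable doorway component. The relative error of Eq. (1) is thus of second order in $\varepsilon T$, at weak and strong mixing alike. By comparison, the phases that the hyperfine and Zeeman terms accumulate in the exchange region are of first order.

The remainder need not be small in two situations: when $\varepsilon T$ is of order one, as can happen for the heaviest alkali atoms, and when $a_{\rm s}$ and $a_{\rm t}$ accidentally almost coincide.

### 5.3 Comparison with other works

Equations (29)–(30) reproduce the linear and quadratic laws of Ref. [5]. Here they require neither two channels, nor weak coupling, nor an isolated or weakly bound level. They also account for the numerical observation of Ref. [5] that $a_{\rm c}\approx a_{\rm s}$ in lithium-6.

For a general isolated two-channel resonance, Ref. [6] gives

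$$\Delta=\gamma\,\frac{a_{\rm o}-a_{\rm c}-a_{\rm c}'}{(a_{\rm o}-a_{\rm c})^2},\tag{34}$$

where $a_{\rm o}\approx a_{\rm bg}$, together with the energy dependence of $\Gamma$ and $\Delta$ in quantum defect theory. Equation (30) has this form, with $a_{\rm c}=a_{\rm s}$ and $a_{\rm c}'=-\sigma/\rho$. Both lengths are now determined by the Hamiltonian, and the second is typically of order $(\varepsilon T)^2\bar a$. This is consistent with the conclusion of Ref. [6] that the bare energy is not an observable. It depends on a convention, and Eq. (5) is a convention for which Eq. (1) holds with a known error.

Effective two-channel models have been built by fitting multi-channel results [3, 10], and Jachymski and Julienne [4] gave a formula for overlapping resonances. Neglecting $\sigma$ in Eq. (28) gives, at threshold,

$$a=a_{\rm bg}-\frac{\sum_m\gamma_m/E_m}{1+\sum_m\Delta_m/E_m},\qquad\Delta_m=\frac{\gamma_m}{a_{\rm bg}-a_{\rm s}}.\tag{35}$$

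This is the functional form of Ref. [4]. Its shifts, however, refer to the levels of a specified Hamiltonian instead of fitted positions.

Finally, the use of a spin rotation between short and long distances comes from the frame transformation [11–13] and from two-channel models with a mixing angle [14]. The frame transformation neglects $\mathcal E$ in the exchange region. Equation (25) keeps it exactly and shows that it affects the width-shift relation only at second order.

## 6 Application to lithium-6

We consider the broad resonance of the two lowest hyperfine states of lithium-6. The five-channel calculation of Ref. [5] gives a position $B_0=834.045$ G, a magnetic width $\Gamma_B=14162$ G and $a_{\rm bg}=-53.78\,\bar a$, from a fit to $a=a_{\rm bg}-\bar a\Gamma_B/(B-B_0)$. The last singlet level crosses the threshold at $B_1=541.28$ G. The numbers below are analytical estimates, detailed in Appendix 3, and play no part in the derivation of Eqs. (25) and (27).

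At $B_0$, we have $\sin^2\theta\approx3.1\times10^{-3}$ and $\varepsilon\approx4E_{\rm vdW}$. Taking $R_{\rm free}=0.75R_{\rm vdW}$ gives $\varepsilon T\approx0.04$, $\varepsilon\tau\lesssim0.35$ and $p_m\approx0.06$. Equation (27) then gives $|\sigma|/h\lesssim0.2$ MHz, whereas the shift is about 800 MHz.

The fitted parameters satisfy Eq. (1) much less accurately. They give $\Gamma_B/(B_1-B_0)=-48.38$, while $(a_{\rm bg}-a_{\rm s})/\bar a=-55.3$. The remainder is far too small to explain this difference. The cause is that Eq. (29) relates quantities at the same field, and these vary between $B_1$ and $B_0$. In particular, the residue of the pole is $\bar a\Gamma_B=\gamma/[d(E_m+\Delta)/dB]$, and $\sin^2\theta$ falls by more than half over this interval.

To estimate the effect, we neglect $y_{\rm s}$ and $\xi$ in Eq. (18), which amounts to the frame transformation. Just outside the exchange region, the doorway component is then a zero-energy solution with some scattering length $\lambda$, fixed by the requirement that it decay at large distance. Eliminating $c_{\rm s}/c_{\rm t}$ between Eqs. (17) and (18) gives

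$$\frac{\cos^2\theta}{a-a_{\rm s}}=\frac1{a_{\rm t}-a_{\rm s}}+\frac{\sin^2\theta}{a_{\rm s}-\lambda}.\tag{36}$$

The bare level crosses the threshold at $\lambda=a_{\rm s}$, where $a=a_{\rm s}$, in agreement with section 4.4. The pole lies at $a_{\rm s}-\lambda=(a_{\rm s}-a_{\rm t})\sin^2\theta$, and its residue is

$$\bar a\Gamma_B=(a_{\rm s}-a_{\rm t})\cos^2\theta\left[\frac{d}{dB}\ln\frac{a_{\rm s}-\lambda}{\sin^2\theta}\right]^{-1}.\tag{37}$$

With the measured scattering lengths of Ref. [15], this gives $\Gamma_B\approx1.41\times10^4$ G, or $\Gamma_B/(B_1-B_0)\approx-48.1$. This is within one percent of the five-channel value.

## 7 Conclusion

We have defined bare molecular states for the coupled-channel Hamiltonian of two alkali atoms and derived an exact relation between their widths and shifts. It extends the two-channel relation of Ref. [5] to any number of closed channels, arbitrary coupling, all partial waves and finite energies, with an explicit bound on the remainder. When that remainder is small, the bare energy needed in an effective model can be located from the field at which $a=a_{\rm s}$.

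The derivation relies on a single open channel that is spread over only two Born-Oppenheimer potentials. Resonances induced by dipolar coupling, and atoms with more than two potentials, remain to be treated.

## Appendix 1

**Kernel of $\mathcal C$.** Beyond $R_{\rm free}$, the Wronskian $\mathcal W=u_{\rm s}u_{\rm t}'-u_{\rm s}'u_{\rm t}$ is a non-zero constant. Let $v_{\rm s}$ be the solution of $(h_{\rm s}-E)v_{\rm s}=0$ that equals $u_{\rm t}$ beyond $R_{\rm free}$. Likewise, let $v_{\rm t}$ be the solution of $(h_{\rm t}-E)v_{\rm t}=0$ that equals $u_{\rm s}$ there.

Let $R_<$ and $R_>$ be the smaller and larger of $R$ and $R'$. The functions $-u_{\rm s}(R_<)v_{\rm s}(R_>)/\mathcal W$ and $u_{\rm t}(R_<)v_{\rm t}(R_>)/\mathcal W$ are Green's functions of $h_{\rm s}-E$ and $h_{\rm t}-E$, since their derivatives jump by $-1$ at $R=R'$. In the exchange region, Eqs. (12) are therefore solved by

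$$\begin{aligned}y_{\rm s}(R)&=\frac1{\mathcal W}\int_{R_0}^{R_{\rm free}}\big[u_{\rm s}(R)u_{\rm t}(R')-u_{\rm s}(R_<)v_{\rm s}(R_>)\big]w(R')\,dR',\\ y_{\rm t}(R)&=\frac1{\mathcal W}\int_{R_0}^{R_{\rm free}}\big[u_{\rm t}(R_<)v_{\rm t}(R_>)-u_{\rm t}(R)u_{\rm s}(R')\big]w(R')\,dR'.\end{aligned}\tag{A1}$$

Both functions are regular, and they have the same value and derivative at $R_{\rm free}$. Their continuations thus coincide beyond that radius. Taking their difference gives

$$\mathcal C(R,R')=\frac{u_{\rm s}(R_<)\,[u_{\rm t}-v_{\rm s}](R_>)+u_{\rm t}(R_<)\,[u_{\rm s}-v_{\rm t}](R_>)}{\mathcal W}.\tag{A2}$$

This kernel is real and symmetric, and vanishes for $R_>\ge R_{\rm free}$. It does not depend on the normalisation of $u_{\rm s}$ and $u_{\rm t}$.

**Bound on $\tau$.** The first Green's function above is the resolvent of $h_{\rm s}$ confined to the exchange region, with the logarithmic derivative of $u_{\rm t}$ imposed at $R_{\rm free}$. Its norm is $1/D_{\rm s}$, where $D_{\rm s}$ is the distance from $E$ to the nearest level of that confined problem. Defining $D_{\rm t}$ in the same way, with the labels exchanged, we obtain

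$$\tau\le\frac1{D_{\rm s}}+\frac1{D_{\rm t}}+\frac{2\|u_{\rm s}\|\,\|u_{\rm t}\|}{|\mathcal W|},\tag{A3}$$

with norms taken over the exchange region. This is the rigorous counterpart of Eq. (32).

**The leading term of the remainder.** The function $\mathcal Cw$ is regular and vanishes beyond $R_{\rm free}$, and $(h_{\rm s}-E)\mathcal Cw=Jy_{\rm t}$. Integrating by parts gives

$$(w|\mathcal C|w)=\big(y_{\rm s}\big|(h_{\rm s}-E)\,\mathcal Cw\big)=(y_{\rm s}|J|y_{\rm t}).\tag{A4}$$

For a weak positive $J$ of fixed shape, $y_{\rm t}$ tends to $y_{\rm s}$. The right-hand side is then strictly positive, unless $w$ vanishes wherever $J$ is non-zero. Taking $w=S_m$ shows that the leading term of $\sigma_{mm}$ is not identically zero.

## Appendix 2

Assume that $1-\sin^2\theta\,\mathcal C\Omega$ is invertible. Let $\Psi$ be a solution of Eq. (15) with $c_{\rm t}=0$ and all $b_m=0$. We show that $\Psi=0$.

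Equation (24) gives $\xi=0$. Equations (21) and (22) then give $F=0$ and $\Psi_{\rm c}=0$. Hence $w=0$ and $y_{\rm s}=y_{\rm t}=0$. Equation (18) reduces to $c_{\rm s}\cos\theta\,u_{\rm s}=0$, so $c_{\rm s}=0$. By Eq. (17), the open-channel component also vanishes.

This has two consequences.

First, $E$ is not an eigenvalue of $H_{\rm bg}$. A normalisable eigenstate would solve Eq. (15) with $b_m=0$ and $c_{\rm s}=c_{\rm t}=0$. The resolvent $G_{\rm bg}^+$ of section 3 therefore has no pole at $E$.

Second, $\eta_{\rm bg}\ne\eta_{\rm s}$ modulo $\pi$. Otherwise, $\Psi_{\rm bg}$ would be a non-zero solution with $b_m=0$ and $c_{\rm t}=0$.

## Appendix 3

This appendix gives the inputs of section 6, with energies in frequency units. For lithium-6, $\bar a=1.5814$ nm and $E_{\rm vdW}=614$ MHz. The scattering lengths of Ref. [15], 45.167 and $-2140$ Bohr radii, are $a_{\rm s}=1.511\,\bar a$ and $a_{\rm t}=-71.6\,\bar a$.

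**Spin mixing.** The hyperfine constant is $A=152.14$ MHz, and we set $Z=(2.8031\text{ MHz/G})\,B$. The two lowest atomic states have Breit-Rabi mixing angles given by $\tan2\alpha_\pm=\sqrt2A/(Z\pm A/2)$. Projecting their antisymmetrised product on the singlet states gives

$$\sin^2\theta=\sin^2\alpha_+\cos^2\alpha_-+\tfrac12\cos^2\alpha_+\sin^2\alpha_-.$$

At $B_0$, this equals $3.09\times10^{-3}$, and its logarithmic derivative is $-2.36\times10^{-3}\,{\rm G}^{-1}$.

**Doorway threshold.** For zero total spin projection, the hyperfine and Zeeman terms average to zero in any singlet state. The mean threshold $\varepsilon_{\rm d}=\langle{\rm d}|\mathcal E|{\rm d}\rangle$ is therefore given by

$$\varepsilon_{\rm d}\cos^2\theta=\frac A2+\frac12\sum_\pm\sqrt{(Z\pm A/2)^2+2A^2}.$$

At $B_0$, we find $\varepsilon_{\rm d}=2431$ MHz and $d\varepsilon_{\rm d}/dB=2.78$ MHz/G. More than 99% of the doorway state lies in three channels whose thresholds are within 0.2 GHz of $\varepsilon_{\rm d}$. For this estimate, we replace them by one channel with threshold $\varepsilon_{\rm d}$.

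**Closed-channel phase.** The length $\lambda$ is then the scattering length of a van der Waals potential having a level bound by $\varepsilon_{\rm d}$. It is given by $\lambda=\bar a(1+\cot\vartheta)$, where $\vartheta/\pi$ is the quantisation function of the tail. We use its expansion away from threshold [16],

$$\vartheta\approx0.6468\,z-\frac\pi8+\frac{0.2045}{z},\qquad z=(4\varepsilon_{\rm d}/E_{\rm vdW})^{1/3}.$$

At $B_0$, this gives $d\vartheta/d\varepsilon_{\rm d}=2.115\times10^{-4}\,{\rm MHz}^{-1}$. The pole condition gives $a_{\rm s}-\lambda=0.226\,\bar a$, so that $\cot\vartheta=0.285$ and $d\ln(a_{\rm s}-\lambda)/dB=2.82\times10^{-3}\,{\rm G}^{-1}$. Equation (37) then gives

$$\Gamma_B\approx\frac{72.9}{(2.82+2.36)\times10^{-3}}\ {\rm G}\approx1.41\times10^4\ {\rm G}.$$

At the binding energy of the singlet level, 1.61 GHz, the same expansion gives $\pi/\nu=d\vartheta/d\varepsilon_{\rm d}\approx0.17/E_{\rm vdW}$. With $T\approx0.010/E_{\rm vdW}$, this gives $p_m\approx0.06$. Finally, $|\sin(\varphi_{\rm s}-\varphi_{\rm t})|\approx0.9$ in Eq. (32).
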